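# Complete Identification of Interventional Direct and Indirect Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Interventional direct and indirect effects compare regimes in which a mediator is drawn at random from the distribution it would have under a reference treatment. Didelez, Dawid & Geneletti (2006) gave sufficient conditions for identifying such effects. We give a necessary and sufficient condition. It covers any DAG with hidden variables, any sequence of draws within observed or hidden strata, any linear contrast of such regimes, and any collection of observational and experimental studies of the observed variables. For one draw within baseline strata it becomes a simple graphical check, which remains necessary when all observed variables are binary.

## 1 INTRODUCTION

A direct effect can be defined by comparing two regimes that assign different treatments but generate the mediator in the same way. Didelez, Dawid & Geneletti (2006), henceforth DDG, proposed drawing the mediator $Z$, within strata of covariates $W$, from its distribution under a baseline treatment. Both this distribution and the response to it have to be learned from data. DDG showed that this is possible if $W$ satisfies a back-door condition, their (9), and further covariates satisfy five conditional independencies.

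The same regime has since been used without the back-door condition (VanderWeele, Vansteelandt & Robins, 2014), for several mediators (Vansteelandt & Daniel, 2017), and longitudinally (VanderWeele & Tchetgen Tchetgen, 2017; Zheng & van der Laan, 2017). These papers give sufficient conditions for identification. Zhang, Shan & Li (2026) allow a hidden treatment-induced confounder under additional assumptions on proxies.

Complete criteria are known for related targets:

- atomic interventions (Shpitser & Pearl, 2006; Huang & Valtorta, 2006; Lee, Correa & Bareinboim, 2019; Kivva et al., 2022);
- policies supplied by the analyst (Shpitser & Sherman, 2018; Correa & Bareinboim, 2020);
- path-specific and nested counterfactuals (Avin, Shpitser & Pearl, 2005; Shpitser, 2013; Correa, Lee & Bareinboim, 2021).

The last group is closest to our problem, since under the back-door condition the effects of DDG agree with the natural effects of Pearl (2001). In general, however, a draw involves a ratio of unknown probabilities, and its distribution shares parameters with the system into which it is inserted. Unidentifiable ingredients can therefore cancel. We know of no earlier complete criterion for these regimes.

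Here we show that two elementary rules account for all cancellations (Theorem 1). For the regime of DDG with observed baseline strata, the rules amount to pruning $Z$ and $W$ in the graph (Theorem 2).

Section 2 fixes the framework and Section 3 defines the effects. Section 4 states and proves the two criteria, and Section 5 discusses their scope.

## 2 PRELIMINARIES

### 2.1 REGIMES AND DATA

Let $G$ be a DAG whose vertex set $V$ consists of observed variables $O$ and hidden variables $U$. A *model* gives each vertex a finite state space and a strictly positive table $p(v|\mathrm{pa}_v)$. The regime $\sigma_X=s_x$ replaces the tables of $X$ by point masses at $x$ and leaves the other tables unchanged (cf. Dawid, 2002). We abbreviate $p(\cdot\,;\sigma_X=s_x)$ to $p(\cdot\,;x)$.

The *data* are specified by a family $\mathcal E$ of subsets of $O$. For each $E\in\mathcal E$ we know the distribution of $O\setminus E$ under every atomic intervention in $E$. An observational study corresponds to $\mathcal E=\{\emptyset\}$. A quantity is *identifiable* if models with the same data give it the same value. Hidden state spaces are always unrestricted.

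### 2.2 DISTRICTS

For $C\subseteq O$, let $U(C)$ consist of the hidden vertices with a directed path into $C$ whose intermediate vertices are all hidden. The distribution of $C$ when the rest of $O$ is set by intervention is

$$Q[C]=\sum_{u(C)}\ \prod_{v\in C\cup U(C)}p(v|\mathrm{pa}_v).$$

Join $v,v'\in C$ if $U(\{v\})\cap U(\{v'\})\ne\emptyset$. The resulting components are the *districts* of $C$, and $C$ is *connected* if there is just one. A *sink* of $C$ is a vertex of $C$ with no child in $C\cup U(C)$. By Tian & Pearl (2002),

$$\sum_v Q[C]=Q[C\setminus v]\ \text{ for a sink }v,\qquad Q[C]=\prod_{D\text{ district of }C}Q[D],\tag{1}$$

and each $Q[D]$ in this product is a product of ratios of margins of $Q[C]$.

Let $\mathcal S$ be the smallest family that contains the districts of every $O\setminus E$, $E\in\mathcal E$, and is closed under deleting a sink and taking districts. Then $Q[C]$ is identifiable for $C\in\mathcal S$.

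Membership can be tested greedily. Start from a district of some $O\setminus E$ containing $C$, and repeatedly delete a sink outside $C$, keeping the district that contains $C$. If this stops at $D\ne C$, no other sequence of deletions from the same start can remove a vertex of $D$ while preserving $C$.

## 3 DIRECT / INDIRECT EFFECTS

### 3.1 ONE DRAW

The regime of DDG sets $X$ to $x$ and draws $Z$ from $p(z|w;x^*)$, where $W$ is unaffected by $X$ and $Z$. Its intervention distribution is

$$\theta(x,x^*)=\sum_{w,z}p(w)\,p(y|w;x,z)\,p(z|w;x^*).\tag{2}$$

The direct and indirect effects, as functions of $y$, are

$$DE=\theta(x,x^*)-\theta(x^*,x^*),\qquad IE=\theta(x,x)-\theta(x,x^*).$$

We do not impose the back-door condition. See Miles (2023) for the interpretation of these effects when it fails.

### 3.2 SEQUENTIAL DRAWS

A *draw regime* $\rho$ sets $X_0\subseteq O$ to $x_0$ and, for $k=1,\dots,K$, draws a block $Z_k\subseteq O$ from $p(z_k|w_k;x_k)$. We require the following.

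1. The blocks are disjoint from each other and from $X_0$.
2. The stratum $W_k\subseteq V$ is disjoint from $Z_k\cup X_0$. It may contain hidden variables, descendants of treatments and earlier mediators.
3. $x_k$ is a value of a set $X_k\subseteq O$ disjoint from $Z_k\cup W_k$.
4. The graph stays acyclic when $X_0$ loses its parents and $W_k$ becomes the parent set of $Z_k$.

For an outcome $Y\subseteq O\setminus X_0$, and with $Z=\bigcup_k Z_k$,

$$p(y;\rho)=\sum\ \prod_{v\notin X_0\cup Z}p(v|\mathrm{pa}_v)\ \prod_{k=1}^K\frac{p(z_k,w_k;x_k)}{p(w_k;x_k)},\tag{3}$$

where the sum is over all variables outside $X_0\cup Y$. Our target is any linear combination

$$\Delta(y)=\sum_j c_j\,p(y;\rho_j).$$

The *treatments* $T$ are the vertices that belong to every $X_k$, $k\ge0$, of every $\rho_j$. They have prescribed state spaces with at least two values. In Theorem 1 the other state spaces are arbitrary, so identifiability means identifiability for every finite choice of them.

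## 4 IDENTIFICATION

### 4.1 REDUCED EXPRESSIONS

We treat (3) as a formal expression. A *factor* is a table $p(a|b_1,\dots,b_m)$ of some vertex, with *output* $a$ and *inputs* $b_i$. Each argument is a symbol or a value belonging to the relevant vertex. The values to which the regimes set variables are called *constants*.

A *network* is a product of factors summed over some of its symbols, the *inner* ones, each of which is the output of exactly one factor. Networks are *isomorphic* if they differ only in the names of inner symbols and the order of factors. An *atom* is a network whose factors are connected through shared inner symbols, and in which every inner symbol is also an input. A single factor without inner symbols is an atom.

**Rule 1:** Delete an inner symbol that is not an input, together with the factor of which it is the output.

Write each probability in (3) as a network, using new names for its summed symbols. After Rule 1, each $p(w_k;x_k)$ is a product of atoms, which we call *divisors*. In a divisor each vertex has at most one factor, and is represented by at most one symbol or constant.

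The numerator consists of the *main world*, which is the first product in (3), and a *reference world* $p(z_k,w_k;x_k)$ for each $k$. The symbols of $Y$ and the non-inner symbols of divisors are *outer*. Each vertex has at most one outer symbol. All other symbols of the numerator are regarded as inner.

Every symbol of the numerator is an output there exactly once more often than in the divisors. Hence the numerator is a network. This count is preserved by Rule 1 and by the following rule.

**Rule 2:** If a connected component of the numerator is isomorphic to a divisor, cancel the two. Symbols outside $Y$ that no longer occur in a divisor become inner.

Both rules preserve the value of the expression. Applying them until neither applies gives a *reduced expression*

$$p(y;\rho)=\sum_t\frac{P(t,y)}{\prod_M M(t,y)}.\tag{4}$$

Here $t$ ranges over the values of the outer symbols other than $y$, and $M$ over the remaining divisors. The numerator $P$ is a product of atoms, none isomorphic to a remaining divisor.

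### 4.2 THE GENERAL CRITERION

If we connect factors only through *hidden* inner symbols, each atom splits into *pieces*. Within a piece only these hidden symbols are summed. A piece is *good* if

1. it has no hidden outer symbol;
2. it has at most one factor for each vertex, and represents each observed vertex by at most one symbol or constant;
3. its observed output vertices form a set $C\in\mathcal S$.

Otherwise it is *bad*. A good piece equals $Q[C]$.

**Theorem 1:** *Reduce each term of $\Delta$, applying the rules in any order. Merge terms with isomorphic numerators and divisors, and discard those whose coefficient is then zero. Then $\Delta$ is identifiable if and only if every piece of every remaining numerator and divisor is good.*

Sufficiency is immediate: (4) is then a formula in identifiable quantities, with all remaining sums over observed variables. Necessity is proved in Sections 4.3 and 4.4.

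For a single regime the test takes polynomial time. There are $O((K+1)|V|)$ factors, each step removes at least one, and comparison with a divisor can be done vertex by vertex. A contrast requires, in addition, isomorphism tests between its terms.

**Example 1:** Take $X\to Z\to Y$, $X\to Y$ and $Z\leftarrow U\to Y$, with observational data and the hidden stratum $W=\{U\}$. Cancelling $p(u)$ leaves

$$\sum_{z,u}p(u)\,p(z|x^*,u)\,p(y|x,z,u).$$

Its only piece is good exactly when $x=x^*$. This is the recanting district of Shpitser (2013).

**Example 2:** Take arrows from $X$ to $Z_1,Z_2,Y$, and $Z_2\to Y$. Add one hidden parent of $X,Z_1$ and another of $Z_1,Z_2$, and let the data be observational. Set $X$ to $x$, draw $Z_1$ from $p(z_1;x')$, and then draw $Z_2$ from $p(z_2|z_1;x^*)$.

The only divisor is the bad piece $p(z_1;x^*)$. If $x'=x^*$, it cancels, Rule 1 removes $z_1$, and we obtain $\sum_{z_2}p(y|x,z_2)p(z_2|x^*)$. If $x'\neq x^*$, it survives and $p(y;\rho)$ is not identifiable.

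### 4.3 COORDINATES FOR THE MODEL

Give every vertex a value called $0$. At vertices outside $T$, call the values other than constants $0,1,2,\dots$. We let the probabilities $p(a|b)$, $a\ne0$, be arbitrary complex numbers and put

$$p(0|b)=1-\sum_{a\ne0}p(a|b).\tag{5}$$

Call this parameter space $\Xi$. A network is *closed* if all its non-inner arguments are values, and it is then a polynomial on $\Xi$. Its *size* is the number of factors plus the number of inner symbols.

Let $S\subseteq V$. A point of $\Xi$ is *$S$-absorbing* if $p(a|b)=0$ whenever $a\neq0$ and $b$ gives the value $0$ to a parent in $S$. A closed atom is *$S$-regular* if its inner symbols belong to vertices in $S$, no output is $0$, and no input at a vertex in $S$ is $0$.

The next lemma adapts the independence of connected subgraph counts (Whitney, 1932; Erdős, Lovász & Spencer, 1979).

**Lemma 1:** *Let $F_1,\dots,F_N$ be non-isomorphic $S$-regular atoms. If the vertices in $S$ have sufficiently many values, there is a polynomial map $\xi$ from $\mathbb C^N$ to the $S$-absorbing points such that $F_i(\xi(\lambda))=\lambda_i$ for all $i$.*

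*Proof:* At an absorbing point, an assignment giving some inner symbol the value $0$ contributes nothing. Indeed, the topologically last such symbol is an input of a factor with nonzero output. So we need only sum over nonzero values.

Order the atoms by size and start with all free probabilities equal to zero. At stage $i$ we give $F_i$ the value $\lambda_i$ without changing earlier atoms. If $F_i$ has size one, it is a free probability and we set it to $\lambda_i$.

Otherwise every factor of $F_i$ contains an inner symbol. Let $f_1,\dots,f_s$ be its distinct factors, with multiplicities $n_j$. Choose $f_1$ to have an inner output, so that $n_1=1$. Take $\ell>\mathrm{size}(F_i)^2$, and let $\Omega$ be the set of $s$-tuples $\omega$ of $\ell$th roots of unity with $\prod_j\omega_j^{n_j}=1$.

For each $\omega\in\Omega$, make a copy of $F_i$ by giving its inner symbols distinct *new* values. These are nonzero and occur neither in any $F_h$ nor in any other copy, at this or an earlier stage. In this copy set $f_1$ to $\varepsilon\omega_1$, and $f_j$ to $\omega_j$ for $j>1$.

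Consider a new nonzero term of $F_h$, $h\le i$. Let $I$ be the set of inner symbols that receive values of the present stage. The factors meeting $I$ split into groups connected through $I$, and each group lies in one copy. We can sum over the choice of copy separately for each group. A group that uses $f_j$ exactly $n'_j$ times then has weight

$$\varepsilon^{n_1'}\sum_{\omega\in\Omega}\prod_j\omega_j^{n'_j}.$$

This vanishes unless $n'_j\equiv n'_1n_j \pmod\ell$ for all $j$. By the choice of $\ell$ these congruences are equalities, so $n'_1\ge1$. The group therefore has at least as many factors as $F_i$, and its symbols in $I$ map onto the inner symbols of $F_i$.

Since $F_h$ is no larger than $F_i$, the group is all of $F_h$, $n'_1=1$, and the map is an isomorphism. Thus earlier atoms are unchanged, while $F_i$ changes by a positive integer multiple of $\varepsilon$. Solving for $\varepsilon$ gives a polynomial in $\lambda$. ∎

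Fix a bound $B$ on the sizes of all atoms in $\Delta$ and of all $Q[C]$. The *coordinates* are the $U$-regular atoms of size at most $B$, up to isomorphism, whose hidden non-inner arguments are $1$ or $2$. Denote their set by $\mathcal A$. For any observed state spaces, Lemma 1 shows that for large hidden state spaces the evaluation map

$$\alpha:\Xi\to\mathbb C^{\mathcal A}$$

has a polynomial right inverse $\eta$.

A closed piece of size at most $B$, with hidden values in $\{1,2\}$, can be *expanded* as a polynomial in the coordinates: apply (5) to each output $0$, use Rule 1, and split into atoms. Summing over observed inner symbols does the same for closed atoms.

An *entry* is a value $Q[C](o)$ with $C$ connected and no sink equal to $0$. Let $\mathcal Q$ be the set of entries with $C\in\mathcal S$. (Entries are analogous to the nested Markov parameters used by Evans, 2018.) By (1) and induction, $Q[C]$ is a polynomial in the entries of subsets of $C$. For $C\in\mathcal S$ it is a polynomial in $\mathcal Q$.

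The data are therefore functions of $\mathcal Q$. An identifiable rational function $f$ is constant on the fibres of $\mathcal Q$ within the real positive models, and so

$$df\wedge\bigwedge_{q\in\mathcal Q}dq=0.\tag{6}$$

Being a rational identity, (6) holds on $\Xi$ wherever $f$ is defined.

The *pivot* of an entry $q$ is the coordinate obtained by replacing each output $0$ by a fixed nonzero value, leaving the inputs alone. The expansion of $q$ consists of its pivot with sign $\pm1$, other coordinates with equally many factors, and a polynomial in coordinates with fewer factors. A coordinate of either of the first two kinds determines $q$, because its outputs record the values of the sinks and its inputs record all other values.

Hence the Jacobian of the entries with respect to their pivots is triangular, with diagonal $\pm1$. In particular, *all entries have linearly independent differentials everywhere on $\mathbb C^{\mathcal A}$.*

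Let $\mathcal L\subseteq\mathbb C^{\mathcal A}$ be the subspace on which every coordinate with an input $0$ at a vertex of $O\setminus T$ vanishes. The map $\alpha$ sends $(V\setminus T)$-absorbing points into $\mathcal L$.

**Lemma 2:** *(a) Consider a product of closed pieces as above, with no output in $T$ and with some input $0$ in $O\setminus T$. If every vertex having an output $0$ also occurs with an input $0$, the product vanishes on $\mathcal L$.*

*(b) Let $\beta\notin\mathcal Q$ be a coordinate with no output in $T$ and no input $0$ outside $T$. At each point of $\mathcal L$ there is a tangent vector $\tau$ to $\mathbb C^{\mathcal A}$ that annihilates $\mathcal Q$ and acts as $\partial/\partial\beta$ on polynomials in the coordinates without outputs in $T$.*

*Proof:* (a) Take the topologically last vertex of $O\setminus T$ with an input $0$. A factor with this input leads, through hidden inner symbols, to a non-inner output at a later vertex. That output is nonzero by the choice of vertex. The factor therefore survives in every term of the expansion, inside a coordinate that vanishes on $\mathcal L$.

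(b) Let $q\in\mathcal Q$ be an entry for $C$ with $C\cap T=\emptyset$. If $q$ has no value $0$ outside $T$, it is a coordinate other than $\beta$. Otherwise it vanishes on $\mathcal L$ by (a). As $\partial/\partial\beta$ is tangent to $\mathcal L$, it annihilates $q$ in both cases.

The pivots of the remaining members of $\mathcal Q$ have an output in $T$. By triangularity we can add multiples of these pivot directions so as to annihilate those members too. This does not affect polynomials in the coordinates without outputs in $T$. ∎

### 4.4 NECESSITY

Suppose that $\Delta$ is identifiable although some remaining term has a bad piece. After subtracting the terms whose pieces are all good, we may assume that every term has a bad piece. Give each variable in $Y$ the value $1$. We isolate one summand of (4) by its poles and then contradict (6).

*Step 1: the leading summand.* The *weight* of a divisor is one plus its number of outer symbols. Choose a term whose divisors have the largest total weight, and give all its outer symbols the value $1$. Let $m_1,\dots,m_r$ be the distinct closed divisors so obtained, with multiplicities $\kappa=(\kappa_1,\dots,\kappa_r)$. We allow $r=0$. Put

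$$P=\sum_j c_jP_j(1),$$

summing over the terms with this same list of divisors. The networks $P_j(1)$ are pairwise non-isomorphic, and none has an $m_i$ among its atoms.

Let $\mathcal F$ be the set of $(V\setminus T)$-regular atoms of size at most $B$ whose values are constants or lie in $\{1,\dots,B+2\}$, with hidden values restricted to $\{1,2\}$. Fix a prime $\ell>B^r$. Choose the state spaces outside $T$ so large that Lemma 1 gives a map $\xi$ for $\mathcal F$, and so that each has at least $\ell$ values besides $1$ and the constants. Then enlarge the hidden state spaces until $\eta$ exists.

Define $\Phi=\eta\circ\alpha\circ\xi$. Since members of $\mathcal F$ are polynomials in the coordinates,

$$F(\Phi(\lambda))=\lambda_F\quad(F\in\mathcal F),\qquad \alpha(\Phi(\lambda))\in\mathcal L.$$

The differentials $dm_i$ are independent at $\Phi(\lambda)$. So are the differentials of the entries, because $\alpha$ is a submersion there.

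Let $\Lambda$ be the subspace on which all $\lambda_{m_i}$ vanish. The connected set $\Phi(\Lambda)$ consists of smooth points of the variety $\{m_1=\dots=m_r=0\}$. It therefore lies in one irreducible component $\mathcal C$, which coincides with the variety near these points.

*Step 2: the other summands.* Let $M(t)$ be a divisor of any term, at any values of its outer symbols. We claim that it is either isomorphic to some $m_i$ or not identically zero on $\mathcal C$.

If all values in $t$ are constants, $1$ or $2$, then $M(t)\in\mathcal F$, and the claim is seen on $\Phi(\Lambda)$. Any other value can be moved to $2$ by an $\ell$-cycle on the state space of its vertex that fixes $1$ and the constants. This permutation acts affinely on $\Xi$ and fixes each $m_i$, so it permutes the irreducible components of the variety. By Bézout's inequality (Heintz, 1983), $r$ equations of degree at most $B$ define at most $B^r<\ell$ components. As $\ell$ is prime, every component is fixed. The claim thus reduces to the first case.

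Near a generic point of $\mathcal C$ we can consequently write

$$\Delta=P\,m^{-\kappa}+\sum_e h_e\,m^{-e},\tag{7}$$

with $h_e$ holomorphic and $m^{-e}=\prod_i m_i^{-e_i}$.

Every exponent $e$ in this sum has $e_i<\kappa_i$ for some $i$. To see this, suppose that $M(t)$ is isomorphic to $m_i$. Outside $T$ no constant equals $1$, so $M$ has an outer symbol wherever the divisor giving $m_i$ has one. Its weight is thus at least as large, with equality only if it is that divisor and its outer symbols equal $1$. By maximality of the total weight, a summand with $e\ge\kappa$ has exactly the chosen divisors, with all outer symbols equal to $1$. It is therefore part of $Pm^{-\kappa}$.

*Step 3: a direction that preserves the data.* If some $m_i$ comes from a divisor with a bad piece, put $R=m_i$. Otherwise put $R=P$. In either case $R$ is a linear combination, with nonzero coefficients, of non-isomorphic networks that each have a bad piece.

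Among these networks choose $H$ with the most inner symbols. Take a bad piece of $H$ and give its observed inner symbols distinct *marked* values from $\{3,\dots,B+2\}$. This produces a coordinate $\beta$. Different symbols and constants at a vertex have received different values, so $\beta\notin\mathcal Q$. Lemma 2(b) therefore applies to $\beta$.

By Lemma 2(a), on $\mathcal L$ we may restrict observed inner symbols to nonzero values. Each network in $R$ is then a sum of products of coordinates. To differentiate it with respect to $\beta$, choose in all possible ways a piece, and values for its observed inner symbols, that give $\beta$. Then delete this piece. What remains is a product of atoms in $\mathcal F$. This expresses

$$\Psi(\lambda)=\frac{\partial R}{\partial\beta}\big(\alpha(\Phi(\lambda))\big)$$

as a linear combination of monomials in $\lambda$.

Consider the monomial arising from our chosen piece of $H$. Each of its atoms either contains a marked value or is an untouched atom of a reduced numerator. Hence it involves no $\lambda_{m_i}$.

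This monomial does not cancel. Suppose that a network $H'$ in $R$ also produces it. Then $H$ and $H'$ become isomorphic after their respective substitutions. Each marked value must have been substituted for at least one inner symbol of $H'$, and $H'$ has no more inner symbols than $H$. So exactly one symbol was replaced by each marked value, and no other symbol was replaced. Undoing the substitutions shows that $H'$ is isomorphic to $H$. All contributions to the monomial thus carry the same nonzero coefficient.

It follows that $\Psi$ is not identically zero on $\Lambda$. Neither is $P\circ\Phi$, which is a combination of distinct monomials free of the $\lambda_{m_i}$. Choose $\lambda^*\in\Lambda$ at which both are nonzero.

Lift the vector $\tau$ of Lemma 2(b) by $d\eta$ to $\Phi(\lambda^*)$. As the $dq$ are independent there, the lift extends to a local holomorphic vector field $\delta$ with $\delta q=0$ for all $q\in\mathcal Q$. By construction $\delta R\neq0$ at $\Phi(\lambda^*)$, whereas (6) gives $\delta\Delta=0$.

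*Step 4: the contradiction.* Move to a nearby generic point of $\mathcal C$, where (7) holds and $P$ and $\delta R$ are nonzero. Use $m_1,\dots,m_r$ as part of a local coordinate system. By Step 2, the Laurent coefficient of $m^{-\kappa}$ in $\Delta$ is the restriction of $P$ to $\mathcal C$, which is nonzero.

If $R=m_i$, then $\Delta$ has a pole along $\{m_i=0\}$. Since $\delta m_i\ne0$, applying $\delta$ raises the order of this pole, so $\delta\Delta\neq0$.

If $R=P$, every $m_i$ is a polynomial in $\mathcal Q$, so $\delta m_i=0$. By (7), the coefficient of $m^{-\kappa}$ in $\delta\Delta$ is the restriction of $\delta P$ to $\mathcal C$. Again $\delta\Delta\ne0$.

Thus (6) fails, and there are two strictly positive models with the same data and different values of $\Delta$. This proves Theorem 1. ∎

### 4.5 ONE DRAW WITHIN BASELINE STRATA

We return to (2). Let $X,Z,W,Y$ be disjoint sets of observed variables, with $W$ containing no descendant of $X\cup Z\cup Y$, and let $\emptyset\in\mathcal E$. We *prune* $Z$ and $W$ as follows.

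1. Remove from $Z$ every vertex that has no directed path to $Y$ avoiding $X$ and the rest of $Z$.
2. Let $G_0$ be $G$ with $X\cup Z$ deleted, and $G_1$ be $G$ with $X$ deleted. Remove a vertex $w$ from $W$ if $W\setminus w$ d-separates it from $Y$ in $G_0$, or from $Z$ in $G_1$. Repeat as long as possible.

Pruning does not change (2). The first step removes interventions that cannot affect $Y$. In the second step one of the two conditional distributions in (2) does not involve $w$, which can then be summed out.

After pruning, let $A_0$ be the set of observed ancestors of $Y\cup W$ in $G_0$, and $A_1$ that of $Z\cup W$ in $G_1$. Each vertex counts as its own ancestor. The condition is

$$\text{every district of }A_0\text{ and every district of }A_1\text{ belongs to }\mathcal S.\tag{8}$$

Call a treatment *changed* if $x$ and $x^*$ differ on it.

**Theorem 2:** *Fix any finite state spaces, of size at least two, for the observed variables.*

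*(a) $\theta(x,x^*)$ is identifiable if and only if (8) holds.*

*(b) If no changed treatment has a child among the ancestors of $Y$ in $G_0$, then $DE=0$. Otherwise $DE$ is identifiable if and only if (8) holds.*

*(c) The same statement holds for $IE$, with the ancestors of $Z$ in $G_1$.*

**Example 3:** Take arrows from $X$ to $L,Z,Y$, from $L$ to $Z,Y$, and $Z\to Y$, $W_1\to W_2$. Add a separate hidden parent for each of the pairs $(X,W_1)$, $(W_1,Y)$ and $(W_2,Z)$. Let $W=\{W_1,W_2\}$ and let the data be observational.

The back-door condition of DDG fails because of $L$. Identifying the ingredients of (2) separately also fails: $p(y,w;x,z)$ involves the district $\{W_1,Y\}\notin\mathcal S$. However, $W_2$ can be pruned in $G_0$, and only then can $W_1$ be pruned in $G_1$. Now (8) holds, and

$$\theta(x,x^*)=\sum_{l,z}p(y|x,l,z)\,p(l|x)\,p(z|x^*).$$

*Proof of Theorem 2:* Under (8), both $p(y,w;x,z)$ and $p(z,w;x^*)$ are margins of products of identifiable $Q[D]$. This gives sufficiency. The statements about zero effects follow directly from (2).

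For necessity it is enough to treat binary observed variables. Given larger state spaces, divide each into two classes, separating $x$ from $x^*$ on changed treatments. Let the binary model generate the classes, and draw uniformly within each class. Equality of the data is preserved, and $\theta$ is multiplied by a positive constant. So assume that the observed variables are binary and that (8) fails.

*Step 1: the reduced expression.* Apply Rule 1 exhaustively. The two worlds then consist of the pieces $Q[D]$ for the districts of $A_0$ and $A_1$. The divisors are the atoms of $p(w)$. They involve disjoint sets of tables and no treatments, and their pieces are good because $\emptyset\in\mathcal E$.

Each divisor has one *copy* in each world. Its inner vertices lie outside $W\cup Z$, while the worlds share only symbols in $W\cup Z$. Hence Rule 2 can cancel a divisor only against one of its two copies. Apply Rule 2 as long as possible.

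Rule 1 does not become applicable again. Only a symbol $w\in W$ could qualify, and the divisor with output $w$ would have been cancelled against its copy in some world. At least one copy of every divisor survives, so $w$ would have no child in either world. In the moral graph of the world where the cancellation took place, every path from $w$ avoiding $W\setminus w$ would then stay within that copy. This would allow $w$ to be pruned, a contradiction.

The reduced expression therefore retains all bad districts. Let $M_1,\dots,M_r$ be its divisors, and put $m_i=M_i(1)$.

*Step 2: a derivative.* Regard $\theta$ as a rational function of the entries, which have independent differentials. By (6), it suffices to find an entry $\beta\notin\mathcal Q$ on which $\theta$ depends.

Take a largest bad district $C$ in either world. Let $\beta$ be its entry with the treatment values of that world and all other values $1$. Other districts do not involve $\beta$, since they are either good or no larger than $C$. By (1), $\partial Q[C](o)/\partial\beta$ vanishes unless $o$ agrees with $\beta$ off the sinks. In that case it is $-1$ raised to the number of sinks equal to $0$.

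Let $\nu\in\{1,2\}$ be the number of pieces involving $\beta$. With $y=1$,

$$\frac{\partial^\nu\theta}{\partial\beta^\nu}=\nu!\sum_t\frac{P'(t)}{\prod_iM_i(t)},\tag{9}$$

where $P'$ is the numerator with these pieces replaced by the sign function just described.

Make every table outside the remaining divisors a *gate*. A gate gives the value $1$ probability $g$ if all non-treatment parents equal $1$, and probability zero otherwise. The rest of its mass is on $0$. We use a separate indeterminate $g$ for each vertex and each value of its treatment parents.

In $P'(1)$, every inner symbol outside the copies of the $M_i$ is an input of a gate or of a replaced piece. Backward induction in topological order forces all these symbols, and all non-treatment inputs of gates and replaced pieces, to equal $1$. Hence

$$P'(1)=\mu(g)\prod_{i=1}^rJ_iJ'_i.\tag{10}$$

Here $\mu$ is a monomial, and $J_i,J_i'$ are the sums that remain in the two copies of $M_i$. They involve only the tables of $M_i$.

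*Step 3: the pole at $t=1$.* The polynomial $m_i$ has degree one in each of its tables, and it is irreducible. A nontrivial factorization would divide these tables into two groups. By connectedness, some inner vertex $h$ and a child $c$ would lie in different groups. Let $h=1$ with probability $a$. Let $c=1$ with probability $b_1$ if $h=1$, and $b_0$ otherwise. Copy the indicator of the value $1$ along a directed path from $c$ to $W$, and make the other tables uniform. Then $m_i$ is proportional to $ab_1+(1-a)b_0$, which does not factorize.

Next, $m_i$ divides none of $J_i$, $J'_i$ and $M_i(t)$, where $t$ differs from $1$ on the arguments of $M_i$. All of these have degree at most one in each table, so only constant multiples need to be excluded.

- $J_i$ is nonzero, since it becomes a monomial if the tables of $M_i$ are also gates. If its copy lost a factor to a replaced piece, $J_i$ omits that table. Otherwise, as Rule 2 does not apply, some inner symbol of the copy is an input outside it and has been forced to $1$. Making that value impossible, with the other tables uniform, gives $J_i=0\ne m_i$. The same argument applies to $J_i'$.
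- $M_i(t)$ equals $m_i$ for uniform tables, so the constant would be one. If an output is $0$, tables that ignore their parents and give the value $1$ probability $1/3$ distinguish the two. If only inputs are $0$, gates distinguish them.

The $M_i$ use disjoint tables. By the Nullstellensatz we can therefore choose a point of $\Xi$ where every $m_i$ vanishes, while (10) and all other $M_i(t)$ are nonzero. Along a generic line through this point, the summand $t=1$ of (9) has a pole of strictly higher order than any other. If $r=0$, it is the only summand and is nonzero. Thus (9) is not identically zero, which proves (a).

*Step 4: the contrasts.* The two terms of $DE$, or of $IE$, differ only in the treatment values used in one world. Choose $\beta$ from either term. If it occurs in different numbers of pieces in the two terms, differentiating the larger number of times isolates one term, and Step 3 applies.

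Otherwise the same pieces are replaced in both terms. No changed treatment then enters a replaced piece of the world in which they differ. By hypothesis a changed treatment does enter that world, so it enters a gate. The contrast therefore satisfies (9) and (10) with $\mu$ replaced by a difference of two distinct monomials, and Step 3 applies again. ∎

## 5 DISCUSSION

Theorem 1 replaces the sufficient conditions of DDG by a characterization, and extends it to sequential draws, hidden strata, contrasts and experimental data. For one draw within observed baseline strata, Theorem 2 shows that after pruning, nothing can be gained beyond identifying the outcome and mediator distributions separately. A direct or indirect effect is then identifiable only if both of these are, or if the graph forces it to be zero.

Theorem 2 holds for every choice of observed state spaces. The necessity part of Theorem 1 allows binary treatments but uses large state spaces elsewhere, and this qualification cannot simply be dropped. Take $U\to X$, $U\to Z$, $X\to Z\to Y$ and $X\to Y$, with $\mathcal E=\{\emptyset,\{X\}\}$. Leave $X$ idle, so that $X\notin T$, and draw $Z$ from $p(z|u;x^*)$. The reduced expression has one bad piece,

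$$\sum_u p(u)\,p(x|u)\,p(z|x^*,u).$$

If $X$ is binary, this equals $p(x^*,z)$ for $x=x^*$ and $p(z;x^*)-p(x^*,z)$ otherwise, so it is identifiable. The same exception is familiar from the effect of treatment on the treated (Shpitser & Pearl, 2009).

We have not settled whether such exceptions occur for a single sequential regime whose strata are all observed. Nor do we treat studies that record different subsets of the observed variables.
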